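\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sg}[1]{\boldsymbol{\Sigma}^0_{#1}}
\newcommand{\Pp}[1]{\boldsymbol{\Pi}^0_{#1}}
\newcommand{\Dl}[1]{\boldsymbol{\Delta}^0_{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\begin{document}
\title{Sharp changes in topologies for discontinuous actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a Polish group $G$ act in a Borel way on a Polish space $(X,\tau)$, by maps of Baire class $n$, and let $B$ be an invariant $\Sg{m}$ set, $m\geq 2$. Then there is a Polish topology on $X$ which makes the action continuous and $B$ open, and whose open sets are $\Sg{n+\max\{m,n\}}$ relative to $\tau$. This bound and its transfinite version are optimal for every nontrivial Polish group. The case $n=0$ is a theorem of Hjorth.
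\end{abstract}

{\bf \S 0. The question}

0.1. Theorem (Becker--Kechris). Let a Polish group $G$ act in a Borel way on a Polish space $(X,\tau)$, and let $B$ be an invariant Borel set. There is a topology $\tau^*$ on $X$ such that

(i) $\tau^*$ consists of $\tau$-Borel sets;\\
(ii) $\tau^*$ is Polish;\\
(iii) $B\in\tau^*$;\\
(iv) the action is continuous for $\tau^*$. (See \cite[\S\S5.1, 5.2]{BK}.)

If the action is continuous to begin with, the Borel rank in (i) is known exactly. Sami \cite{Sa} found it for $S_\infty$, and Hjorth in general.

0.2. Theorem (Hjorth). If the action in 0.1 is $\tau$-continuous and $B\in\Sg{\alpha}(X,\tau)$, then one can arrange $\tau\subset\tau^*\subset\Sg{\alpha}(X,\tau)$. (See \cite{Hj}.)

Lupini \cite{Lu} extended 0.1 to Polish groupoids. Chen \cite{Ch} extended both theorems to relations and to quasi-Polish groupoids; see also \cite{Ch2}. Chen derives them from a single realization theorem, which keeps $\tau^*$ inside a suitable family of sets closed under Vaught transforms. For a continuous action each $\Sg{\alpha}$ is such a family. For a discontinuous action the transforms may raise the rank. We ask for the exact rank in 0.1(i), given the rank of $B$ and the degree of discontinuity of the action.

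0.3. Definition. Let $\xi<\omega_1$. A map has {\it class} $\xi$ if it pulls open sets back to $\Sg{1+\xi}$ sets. So class $0$ means continuous, and class $n$ means Baire class $n$. A Borel action has {\it class} $\xi$ if each map $x\mapsto gx$ does, and has {\it joint class} $\xi$ if $(g,x)\mapsto gx$ does. Its {\it orbit maps} are the maps $g\mapsto gx$. Write $\xi^-$ for the predecessor of $\xi$ if it has one, and for $\xi$ otherwise.

For actions of class $\xi$, the family $\Sg{1+\beta}$ is guaranteed to be closed under Vaught transforms when $\xi+\beta=\beta$. So Chen's theorem, applied to the Borel classes, speaks of the levels $\beta\geq\xi\cdot\omega$. The following covers all levels.

0.4. Theorem. Let a Polish group $G$ have an action of class $\xi$ on a Polish space $(X,\tau)$. Let $1\leq\beta<\omega_1$, let $B\in\Sg{1+\beta}(X,\tau)$ be invariant, and put
\[\kappa=1+\xi+\max\{\beta,\xi^-\}.\]
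There is a topology $\tau^*$ on $X$ such that

(i) $\tau^*\subset\Sg{\kappa}(X,\tau)$;\\
(ii) $\tau^*$ is Polish;\\
(iii) $B\in\tau^*$;\\
(iv) the action is continuous for $\tau^*$;\\
(v) $\tau\subset\tau^*$, provided the orbit maps are $\tau$-continuous.

The proviso in (v) is necessary, by (iv). Taking $\xi=0$ gives 0.2, whose case $\alpha=1$ is trivial.

By analogy with 0.2 one might hope for the bound $1+\max\{\xi,\beta\}$. This is false, and in fact $\kappa$ is the exact answer, whatever the group.

0.5. Theorem. Let $G$ be any nontrivial Polish group, and let $\xi,\beta,\kappa$ be as in 0.4. There are an action of $G$ on a Polish space $(X,\tau)$, of joint class $\xi$ and with continuous orbit maps, and an invariant $B\in\Sg{1+\beta}(X,\tau)$, such that no $\tau^*$ satisfying (ii)--(v) is contained in $\Sg{\gamma}(X,\tau)$ for any $\gamma<\kappa$. If $\beta\leq\xi^-$, one can take $B=\emptyset$. If $G=\Z_2^\omega$, one can drop (v).

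Thus, even with no set to be made open, making an action of Baire class $n\geq2$ continuous requires $\Sg{2n}$ sets in general. For $n=1$, Theorem 0.4 gives $\Sg{3}$, and here the answer does depend on the group.

0.6. Theorem. Let $G$ be a Polish group.

(a) $G$ is locally compact if and only if every class one action of $G$ on a Polish space $(X,\tau)$ is continuous for some Polish topology $\tau^*\subset\Sg{2}(X,\tau)$.

(b) $G$ is countable if and only if every such action with continuous orbit maps is continuous for some Polish $\tau^*$ with $\tau\subset\tau^*\subset\Sg{2}(X,\tau)$.

The three theorems are proved in \S2, \S3 and \S4. The space of Lipschitz functions in \S2, and the plan of mapping $X$ onto a $G_\delta$ set by distance functions, are Hjorth's. Working throughout with category quantifiers is in the spirit of \cite{Ch}. The new step in the upper bound is 2.1, which identifies the image under a weak substitute for continuity.

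\bigskip
{\bf \S 1. The tools}

1.1. Remarks. By induction on $\delta$, a map of class $\xi$ pulls $\Sg{1+\delta}$ sets back to $\Sg{1+\xi+\delta}$ sets. A map has class $\xi$ if its domain is covered by countably many $\Sg{1+\xi}$ sets on each of which it has class $\xi$. Uniform limits of class one maps have class one \cite[24.4]{Ke}.

1.2. Lemma (classical). Let $(X,\tau)$ be Polish.

(a) Countably many Polish topologies containing $\tau$ generate a Polish topology.

(b) Let $\alpha\geq2$. Any countably many $\Sg{\alpha}$ sets are open in a Polish topology $\sigma\supset\tau$ which has a countable basis of $\sigma$-clopen sets from $\bigcup_{\gamma<\alpha}\Pp{\gamma}(X,\tau)$.

(c) If $\xi\geq1$ and $A\in\Pp{1+\xi+\delta}(X,\tau)$, then $A\in\Pp{1+\delta}(X,\sigma)$ for some zero-dimensional Polish $\sigma$ with $\tau\subset\sigma\subset\Sg{1+\xi}(X,\tau)$.

Proof. Part (a) is \cite[13.3]{Ke}. For (b), write the given sets as countable unions of sets from $\bigcup_{\gamma<\alpha}\Pp{\gamma}$. By Kuratowski's theorem \cite[22.18]{Ke}, these pieces are clopen in a finer Polish topology contained in $\Sg{\alpha}(X,\tau)$. Repeat with a countable basis of that topology, and after $\omega$ steps apply (a). For (c), induction on $\delta$ gives countably many $\Sg{1+\xi}$ sets such that $A$ is $\Pp{1+\delta}$ in every Polish topology containing them. Apply (b) to these. $\Box$

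1.3. Definition. For $A\subset X$ and $V\subset G$ open, the {\it Vaught transforms} $A^{\Delta V}$ and $A^{*V}$ consist of those $x$ for which $\{g\in V:gx\in A\}$ is, respectively, nonmeager and comeager in $V$. (See \cite{Va}.)

1.4. Theorem. Let $P,X$ be Polish and $A\subset P\times X$ Borel.

(a) (Montgomery; \cite[22.22]{Ke}.) If $A$ is $\Sg{\alpha}$ and $V\subset P$ is open, then the set of $x$ with $(p,x)\in A$ for nonmeagerly many $p\in V$ is $\Sg{\alpha}$. The same holds with $\Pp{\alpha}$ and ``comeagerly many''.

(b) (Louveau \cite{Lo}.) If every section $A_p$ is $\Sg{\alpha}$, then $A$ is $\Sg{\alpha}$ in $(P,t)\times X$ for some finer Polish topology $t$ on $P$.

1.5. Lemma. For an action of class $\xi$, if $A$ is $\Sg{1+\delta}$ then $A^{\Delta V}$ is $\Sg{1+\xi+\delta}$, and if $A$ is $\Pp{1+\delta}$ then $A^{*V}$ is $\Pp{1+\xi+\delta}$.

Proof. By 1.4(b) and 1.2(a), the action map has class $\xi$ on $(G,t)\times X$ for some finer Polish topology $t$. By \cite[8.38]{Ke}, $t$ agrees with the topology of $G$ on a dense $G_\delta$ set $P$. Apply 1.1 and 1.4(a) to the preimage of $A$ in $P\times X$. $\Box$

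1.6. Notation. Fix a compatible right invariant metric $d\leq1$ on $G$, and let $S(h,r)$ be the open ball of radius $r$ about $h$. Let $\mathcal{L}$ be the space of $1$-Lipschitz functions $G\to[0,1]$, with pointwise convergence. It is compact and metrizable. Evaluation $G\times\mathcal{L}\to[0,1]$ is continuous, and hence so is the action $(g\cdot f)(h)=f(hg)$. (See \cite[\S1]{Hj}.)

1.7. Definition. Let $G$ act on $X$ in a Borel way and let $C\subset X$ be Borel. For $x\in X$, let $E^C_x$ be the complement of the largest open $V\subset G$ with $x\in C^{*V}$. Define $\psi^C_x\in\mathcal{L}$ by $\psi^C_x(h)=d(h,E^C_x)$, where $d(h,\emptyset)=1$.

1.8. Lemma. (a) $\psi^C_{gx}=g\cdot\psi^C_x$.

(b) For $0<r\leq1$, we have $\psi^C_x(h)\geq r$ if and only if $x\in C^{*S(h,r)}$.

(c) For each $x$, comeagerly many $g$ satisfy $\psi^C_x(g)>0\Leftrightarrow gx\in C$.

Proof. Part (a) follows from $E^C_{gx}=E^C_xg^{-1}$ and right invariance. Both sides of (b) say that $S(h,r)$ misses $E^C_x$. Part (c) is the Baire property of $\{g:gx\in C\}$. $\Box$

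\bigskip
{\bf \S 2. The construction}

2.1. Lemma. Let $\tau\subset\sigma$ be Polish topologies on $X$, and let $G$ act on $X$ in a Borel way. Suppose that $O^{\Delta V}$ is $\Sg{2}(X,\sigma)$ for all $O\in\tau$ and all open $V\subset G$. Let $\cC$ be a countable family of $\sigma$-closed sets that includes a basis for $\sigma$. Then
\[\pi:X\to Y=\mathcal{L}^{\cC},\qquad \pi(x)=(\psi^C_x)_{C\in\cC},\]
is an equivariant injection whose range is $G_\delta$.

Proof. Equivariance is 1.8(a). Fix a complete metric for $\sigma$. Let $D$ be the set of $(g,y)\in G\times Y$ for which the family $\{C\in\cC:y_C(g)>0\}$ has the finite intersection property and contains sets of arbitrarily small diameter. Since each condition $y_C(g)>0$ is open, $D$ is $G_\delta$. For $(g,y)\in D$ the family has exactly one common point, which we call $z(g,y)$. The map $z:D\to(X,\sigma)$ is continuous, because $y_C(g)>0$ forces $z(g,y)\in C$. By 1.8(c), for every $x$,
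\begin{equation}\label{generic}
(g,\pi(x))\in D\ \text{ and }\ z(g,\pi(x))=gx\quad\text{for comeagerly many }g.
\end{equation}
In particular $\pi$ is injective.

For $O\in\sigma$ choose an open $\widetilde O\subset G\times Y$ with $\widetilde O\cap D=z^{-1}(O)$. For open $V\subset G$ let
\[[O,V]=\{y:\exists g\in V\ (g,y)\in\widetilde O\},\]
an open subset of $Y$. Fix countable bases for $\tau$ and for $G$, and a countable dense $G_0\subset G$. Consider the following conditions on $y\in Y$.

(A) $(g,y)\in D$ for comeagerly many $g$.

(B) For $C\in\cC$, $h\in G_0$ and rational $r\in(0,1]$: if $y_C(h)<r$, then $y\in[X\setminus C,S(h,r)]$.

(C) For comeagerly many $g$ we have $(g,y)\in D$ and, for all basic $O\in\tau$ and basic $V\subset G$,
\[z(g,y)\in O^{\Delta V}\ \Rightarrow\ y\in[O,Vg].\]

Claim 1. These conditions define a $G_\delta$ set.

Proof of claim. For (B) this is clear, and for (A) it follows from 1.4(a). In the implication in (C), the hypothesis is relatively $F_\sigma$ in $D$, by our assumption and the continuity of $z$. The conclusion is open in $(g,y)$. So the implication defines a $G_\delta$ subset of $D$, and 1.4(a) applies again. (Claim $\Box$)

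Claim 2. These conditions define $\pi(X)$.

Proof of claim. Given (A), the statement $y\in[O,V]$ says exactly that $z(g,y)\in O$ for nonmeagerly many $g\in V$. So each $\pi(x)$ satisfies (A)--(C), by (\ref{generic}) and 1.8(b).

Conversely, let $y$ satisfy them. Pick $g$ as in (C), and put $z_0=z(g,y)$. The functions $h\mapsto hz_0$ and $h\mapsto z(hg,y)$ are continuous on a comeager set. If they differed at a point of that set, there would be disjoint basic $O,O'\in\tau$ and a basic $V\neq\emptyset$ with $hz_0\in O$ and $z(hg,y)\in O'$ for comeagerly many $h\in V$. This contradicts (C). Hence, with $x=g^{-1}z_0$,
\[z(k,y)=kx\quad\text{for comeagerly many }k\in G.\]
Now let $C,h,r$ be as in (B). If $y_C(h)\geq r$, then $y_C>0$ on $S(h,r)$, so $x\in C^{*S(h,r)}$. If $y_C(h)<r$, then (B) gives $x\notin C^{*S(h,r)}$. By 1.8(b), $y_C$ and $\psi^C_x$ agree on $G_0$. Thus $y=\pi(x)$. (Claim $\Box$) $\Box$

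2.2. Theorem. Let $G,X,\tau,\xi,\beta,\kappa$ be as in 0.4, and let $A_i\in\Sg{1+\beta}(X,\tau)$ for $i\in\omega$. There is a topology $\tau^*$ satisfying (i), (ii), (iv) and (v) of 0.4 such that $A_i^{\Delta V}\in\tau^*$ for all $i$ and all open $V\subset G$.

Proof. Let $\mu=\max\{\beta,\xi^-\}$, so that $\xi\leq\mu+1$. For basic $O\in\tau$ and basic $V$, the set $O^{\Delta V}$ is $\Sg{1+\xi}$ by 1.5, hence a countable union of $\Pp{1+\mu}$ sets. Apply 1.2(b), with $\alpha=1+\mu$, to the complements of all these $\Pp{1+\mu}$ sets and to the $A_i$. We obtain a topology $\sigma$ as in 2.1 in which each $A_i$ is open. Let $\cC$ consist of the basis provided by 1.2(b) and the $\tau$-closures of the basic $\tau$-open sets.

Let $\tau^*$ be the topology pulled back along $\pi$. By 2.1 it is Polish and makes the action continuous.

Each $C\in\cC$ is $\Pp{1+\delta}(X,\tau)$ for some $\delta<\mu$. By 1.8(b) and 1.5, the sets $\{x:\psi^C_x(h)\geq r\}$ are $\Pp{1+\xi+\delta}(X,\tau)$. Since $1+\xi+\delta<\kappa$, the subbasic sets $\{x:\psi^C_x(h)<r\}$ and $\{x:\psi^C_x(h)>r\}$ are $\Sg{\kappa}(X,\tau)$. This proves (i).

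Since $A_i$ is a union of members of $\cC$, we have $x\in A_i^{\Delta V}$ if and only if $\psi^C_x(h)>0$ for some $h\in V$ and some $C\in\cC$ contained in $A_i$. This condition is $\tau^*$-open.

Finally, suppose the orbit maps are $\tau$-continuous. Let $O\in\tau$ be basic, with $\tau$-closure $C$. Then $O\subset\{x:\psi^C_x(1)>0\}\subset C$. As $\tau$ is regular, (v) follows. $\Box$

Theorem 0.4 follows, even for countably many invariant sets at once, since $B^{\Delta G}=B$ for invariant $B$.

2.3. Remark. If $G$ is non-Archimedean, $d$ can be chosen with values in $\{0\}\cup\{2^{-n}:n\in\omega\}$. Every $\psi^C_x$ then takes values in this set, so $\tau^*$ is zero-dimensional. For continuous actions this conclusion is in \cite{Ch}.

\bigskip
{\bf \S 3. The obstruction}

The main step does not involve $G$. We build two Polish topologies on one set, each of class $\xi$ over the other, and a set of low rank in both that cannot be made open cheaply in both at once. The building blocks are iterated restricted products of groups, a familiar source of subgroups of high Borel rank; compare \cite{HKL}.

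3.1. Definition. A {\it code of level} $\alpha$ is a quadruple $(U,K,H,N)$, where $U$ is a countable power of $\Z_2$, $K$ is a subgroup of $U$ with a finer Polish group topology, $H$ is an open subgroup of $K$, and $N\in\Pp{\alpha}(U)$ satisfies $N+H=N$ and $N\cap K=H$.

Given abelian Polish groups $K_n$ with open subgroups $H_n$, their {\it restricted product} consists of the $k\in\prod K_n$ with $k_n\in H_n$ for all but finitely many $n$. It is a Polish group in which $\prod H_n$, with the product topology, is open.

3.2. Lemma. Let $Z$ be a zero-dimensional Polish space and $C\in\Pp{\alpha}(Z)$. There are a code $(U,K,H,N)$ of level $\alpha$ and a continuous $f:Z\to U$ with $f(Z)\subset K$ and $f^{-1}(H)=C$.

Proof. We use induction on $\alpha$. We also construct a surjective homomorphism $\ell:K\to\Z_2$, vanishing on $H$, with $\ell(f(z))=1$ for $z\notin C$.

Write $Z\setminus C$ as a disjoint union of sets $D_n$, clopen if $\alpha=1$, and otherwise in $\Pp{\alpha_n}$ with $\alpha_n<\alpha$. Such partitions exist by induction on $\alpha$: in a union $\bigcup A_n$ of sets of lower $\boldsymbol{\Pi}$-rank, intersect $A_n$ with the pieces of a partition of $Z\setminus\bigcup_{j<n}A_j$.

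We first find codes $(U_n,K_n,H_n,N_n)$ of level $\alpha$, with $H_n$ of index two, and continuous $f_n:Z\to U_n$ with values in $K_n$, such that
\[f_n(z)\notin H_n\ \Leftrightarrow\ z\in D_n.\]
If $\alpha=1$, take $(\Z_2,\Z_2,\{0\},\{0\})$ and the indicator of $D_n$. Otherwise let $(U_n,K_n,H',N')$, $f'$ and $\ell'$ be given by the inductive hypothesis for $D_n$. Choose $e$ with $\ell'(e)=1$ and put
\[H_n=\ker\ell',\qquad f_n=f'+e,\qquad N_n=U_n\setminus\bigcup\{N'+k:\ell'(k)=1\}.\]
The union has countably many distinct terms, since $H'$ has countable index. So $N_n$ is $\Pp{\alpha_n+1}$. It is $H_n$-invariant and meets $K_n$ in $H_n$.

Now let $U,H,N$ be the products of the $U_n,H_n,N_n$, let $K$ be the restricted product, and let $f=(f_n)$. Let $\ell(k)$ be the parity of the number of $n$ with $k_n\notin H_n$. For $k=f(z)$ this number is $0$ if $z\in C$ and $1$ otherwise. $\Box$

3.3. Lemma. Let $1\leq\xi<\omega_1$, $\delta<\omega_1$ and $\gamma=1+\xi+\delta$. There are sets $B_0\subset X_0$ and zero-dimensional Polish topologies $\rho,\tau_0,\tau_1$ on $X_0$ such that

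(a) $\tau_i\subset\rho\subset\Sg{1+\xi}(X_0,\tau_i)$ for $i=0,1$;

(b) $B_0\in\Sg{1+\delta+1}(X_0,\tau_i)$ for $i=0,1$;

(c) no Polish topology $\sigma\supset\tau_0$ with $B_0\in\sigma$ is contained in $\Sg{\gamma}(X_0,\tau_0)\cap\Sg{\gamma}(X_0,\tau_1)$.

Proof. Apply 3.2 to a subset of $2^\omega$ that is $\Pp{\gamma}$ but not $\Sg{\gamma}$. This gives a code $(U',K',H',N')$ of level $\gamma$ such that
\begin{equation}\label{insep}
\text{every $\Sg{\gamma}$ subset of $U'$ that contains $H'$ meets $K'\setminus H'$.}
\end{equation}
By 1.2(c), let $Z$ be $U'$ with a finer zero-dimensional Polish topology, contained in $\Sg{1+\xi}(U')$, in which $N'$ is $\Pp{1+\delta}$.

Start with $(U_0,K_0,H_0,N_0)=(\Z_2,\Z_2,\{0\},\{0\})$. Use 3.2 repeatedly to obtain codes $(U_k,K_k,H_k,N_k)$ of level $1+\delta$ and continuous maps $c_k:U_k\times Z\to U_{k+1}$, with values in $K_{k+1}$, such that
\begin{equation}\label{trigger}
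c_k(u,p)\in H_{k+1}\ \Leftrightarrow\ u\in N_k\ \text{ or }\ p\in N'.
\end{equation}
Let $X_0=\prod_kU_k\times(U')^\omega$, with points written $(u,p)$. Let $\theta$ be its compact product topology, and let $\rho$ be the topology of $\prod_kU_k\times Z^\omega$. Then $\theta\subset\rho\subset\Sg{1+\xi}(X_0,\theta)$. Put
\[F_n=\{(u,p):\forall k\geq n\ u_k\in N_k\},\qquad B_0=\bigcup_nF_n.\]
Each $F_n$ is $\Pp{1+\delta}(X_0,\theta)$.

For $i=0,1$, let $T_i:X_0\to X_0$ replace $u_{k+1}$ by $u_{k+1}+c_k(u_k,p_k)$ for every $k\equiv i\pmod 2$, and leave the other coordinates alone. Each $T_i$ is a $\rho$-continuous involution. By (\ref{trigger}), $T_i(F_n)\subset F_{n+1}$, so $T_i(B_0)=B_0$. Let $\tau_i$ be the image of $\theta$ under $T_i$. Then (a) and (b) hold.

For (c) we use category in an auxiliary group. Let $\bH=\prod_kH_k\times(H')^\omega$, and let $\bK\subset X_0$ be the corresponding restricted product of the $K_k$ and the copies of $K'$. Since $\bK$ is Polish and continuously included in $(X_0,\theta)$, its Borel sets are those inherited from $X_0$. Below, ``meager'' refers to $\bK$.

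By (\ref{trigger}), $T_i$ maps $\bK$ onto itself. Write $\bK$ as a product of two Polish groups, separating the coordinates that $T_i$ leaves alone from the others. Then $T_i$ takes the form $(a,b)\mapsto(a,b+c(a))$ with $c$ Borel. By the Kuratowski--Ulam theorem, $T_i$ preserves meagerness.

Let
\[M_k=\{(u,p)\in\bK:\ u_k\notin H_k,\ \ \forall j>k\ u_j\in H_j,\ \ \forall j\geq k\ p_j\in H'\}.\]
This is a nonempty union of cosets of $\bH$. It is contained in $B_0$, and it is disjoint from $F_n$ when $k\geq n$.

Claim. Let $k\equiv i\pmod2$ and $O\in\Sg{\gamma}(X_0,\tau_i)$. If $O\cap M_k$ is nonmeager, so is $O\cap M_{k+1}$.

Proof of claim. The map $T_i$ fixes $u_k$, and so (\ref{trigger}) gives $T_i(M_k)=M_k$. Hence $A=T_i(O)$ is nonmeager in some coset $x+\bH\subset M_k$. The set $A$ is $\Sg{\gamma}(X_0,\theta)$, and $\bH$ acts continuously on $(X_0,\theta)$ by translation. So $A^{\Delta\bH}$ is an $\bH$-invariant $\Sg{\gamma}(X_0,\theta)$ set containing $x$.

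Vary the coordinate $p_k$ of $x$, holding the others fixed. The values for which we stay in $A^{\Delta\bH}$ form a $\Sg{\gamma}$ subset of $U'$ containing $H'$. By (\ref{insep}), one of them lies in $K'\setminus H'$. Call the resulting point $x'$, so that $A$ is nonmeager in $x'+\bH$. On this coset $u_k\notin N_k$ and $p_k\notin N'$, while $u_j\in H_j$ and $p_j\in H'$ for $j>k$. By (\ref{trigger}), $T_i(x'+\bH)\subset M_{k+1}$. Therefore $O=T_i(A)$ is nonmeager in $M_{k+1}$. (Claim $\Box$)

Suppose that $\sigma$ violates (c). There is a Polish $\rho'$ with $\rho\subset\rho'\subset\Sg{1+\delta}(X_0,\rho)$ in which all the $F_n$ are closed: use $\rho$ if $\delta=0$, and 1.2(b) otherwise. By (a) and 1.1, $\rho'\subset\Sg{\gamma}(X_0,\tau_i)$ for both $i$. Since $\sigma$ and $\rho'$ both contain $\tau_0$, their join is Polish. So we may assume that the $F_n$ are $\sigma$-closed.

Let $M=\bigcup_kM_k$. Remove from $B_0$ all $\sigma$-open sets whose intersection with $M$ is meager, and call the remainder $R$. Then $M\setminus R$ is meager, so $R$ is nonempty. Being closed in $B_0$, it is Polish for $\sigma$. By the Baire category theorem there are $O\in\sigma$ and $n$ with $\emptyset\neq O\cap R\subset F_n$. As $O$ meets $R$, some $O\cap M_k$ is nonmeager. The claim applies to $O$ for both parities, so we may take $k\geq n$. But then $O\cap R$ meets $M_k$, which is disjoint from $F_n$. $\Box$

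3.4. Corollary. Let $1\leq\xi,\mu<\omega_1$. There are $X_0,B_0,\rho,\tau_0,\tau_1$ as in 3.3 which satisfy (a), and satisfy (c) for every $\gamma<1+\xi+\mu$. In both $\tau_0$ and $\tau_1$ the set $B_0$ is $\Sg{1+\mu}$, and it is $\Dl{1+\xi}$ if $\mu\leq\xi^-$.

Proof. Take the topological sum of the examples in 3.3 over $\delta<\mu$. For the last assertion, $\delta<\xi^-$ implies $\delta+1<\xi$. $\Box$

3.5. Proof of 0.5. If $\xi=0$, use the trivial action on $2^\omega$ and a $\Sg{1+\beta}$ set of no lower additive class. Assume $\xi\geq1$ and apply 3.4 with $\mu=\max\{\beta,\xi^-\}$. It suffices to consider $\gamma$ with $1+\xi\leq\gamma<\kappa$.

{\it The basic example.} Fix distinct $g_0,g_1\in G$. Let $J_0,J_1,J_2$ embed $X_0$ into $[0,1]^\omega$ for the topologies $\tau_0,\tau_1,\rho$ respectively. Give $X=G\times X_0$ the topology $\tau$ induced by the injection
\[(g,x)\mapsto\bigl(g,\ d(g,g_1)J_0(x),\ d(g,g_0)J_1(x),\ d(g,g_0)d(g,g_1)J_2(x)\bigr).\]
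On the closed set $\{g_i\}\times X_0$ this topology is $\tau_i$. On the rest of $X$ it agrees with that of $G\times(X_0,\rho)$. The range of the injection is thus a union of three $G_\delta$ sets, and $\tau$ is Polish. The topology of $G\times(X_0,\rho)$ contains $\tau$, and by 3.3(a) it is contained in $\Sg{1+\xi}(X,\tau)$. Hence the action $h(g,x)=(hg,x)$ has joint class $\xi$ and continuous orbit maps.

{\it The case $\beta>\xi^-$.} The set $B=G\times B_0$ is invariant and $\Sg{1+\beta}$. Suppose that $\tau^*\subset\Sg{\gamma}(X,\tau)$ satisfies (ii)--(v). The sets $\{g_0\}\times X_0$ and $\{g_1\}\times X_0$ are $\tau^*$-closed and are translates of each other. So they induce the same Polish topology $\sigma$ on $X_0$, and this topology violates 3.3(c).

{\it The case $\beta\leq\xi^-$.} Now $B_0$ is $\Dl{1+\xi}$, and we can make the action itself force it to be open. Take a continuous $\varphi:G\to\R$ with $\varphi(g_i)=i$. Let $G$ act on the product space $(X,\tau)\times\R$ by
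\[h(g,x,w)=\bigl(hg,\ x,\ w+(\varphi(hg)-\varphi(g))1_{B_0}(x)\bigr).\]
The orbit maps are continuous, and by 1.1 the action has joint class $\xi$. Suppose that it is continuous for a finer Polish topology $\tau^*$ consisting of $\Sg{\gamma}$ sets. Let $\sigma$ be the topology that $\tau^*$ induces on $X_0$ through $x\mapsto(g_0,x,0)$. It is Polish, and $\tau_0\subset\sigma\subset\Sg{\gamma}(X_0,\tau_0)$.

Translating by $g_1g_0^{-1}$, we see that $\sigma$ is also induced through $x\mapsto(g_1,x,1_{B_0}(x))$. Thus $B_0\in\sigma$. As a map from $(X_0,\tau_1)$ to $(X,\tau)\times\R$, this second map is continuous on each of the $\Dl{\gamma}$ sets $B_0$ and $X_0\setminus B_0$. So $\sigma\subset\Sg{\gamma}(X_0,\tau_1)$, contrary to 3.3(c).

{\it The group $\Z_2^\omega$, without} (v). Let $(D_n)$ list a clopen basis for $\tau_0$, together with $B_0$ if $\beta\leq\xi^-$. These sets are $\Dl{1+\xi}$ for both $\tau_i$. This time let $X=\Z_2\times X_0\times\Z_2^\omega$, where $X_0$ carries $\tau_i$ on the clopen piece with first coordinate $i$. Identify $G$ with $\Z_2\times\Z_2^\omega\times\Z_2^\omega$, and set
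\[(e,s,t)(i,x,w)=(i+e,\,x,\,w+v),\qquad v_n=\begin{cases}s_n&x\in D_n,\\ t_n&x\notin D_n.\end{cases}\]
This action has joint class $\xi$ and continuous orbit maps. Its orbits are the fibers of the projection to $X_0$. Let $B$ be the preimage of $B_0$ if $\beta>\xi^-$, and let $B=\emptyset$ otherwise.

Suppose that $\tau^*\subset\Sg{\gamma}(X)$ satisfies (ii)--(iv). As $G$ is compact, the quotient topology $\sigma$ on $X_0$ is metrizable. The quotient map is open, so $\sigma$ is Polish \cite[8.19]{Ke}. The preimages of $D_n$ and of its complement are fixed point sets of group elements, hence $\tau^*$-closed. Thus $\tau_0\subset\sigma$ and, in either case, $B_0\in\sigma$. Pulling back along $x\mapsto(i,x,0)$ shows that $\sigma\subset\Sg{\gamma}(X_0,\tau_i)$ for both $i$. Again 3.3(c) is violated. $\Box$

\bigskip
{\bf \S 4. Some borderline cases}

The three propositions below prove 0.6. Fix a countable dense set $Q=\{q_m:m\in\omega\}\subset2^\omega$, listed without repetition. A nonmeager $F_\sigma$ subset of $2^\omega$ has interior, and so contains infinitely many $q_m$.

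For locally compact groups we replace category by measure, in the tradition of Varadarajan \cite{Vr}.

4.1. Proposition. A class one action of a locally compact Polish group $G$ on a Polish space $(X,\tau)$ is continuous for some Polish $\tau^*\subset\Sg{2}(X,\tau)$. If $G$ is countable, one can have $\tau\subset\tau^*$.

Proof. Let $\nu$ be a probability measure equivalent to Haar measure, and let $\partial\leq1$ be a complete metric for $\tau$. The space $L^0(G,X)$ of measurable maps modulo null sets, with metric $\int\partial(F,F')\,d\nu$, is Polish, and the action $(kF)(g)=F(gk)$ is continuous; see \cite{Mo}. The formula $\pi(x)(g)=gx$ defines an equivariant injection of $X$ into it.

As in 1.5, the function $\partial(hx,y)$ has class one on $(G,t)\times X\times X$ for some finer Polish $t$. It is therefore a pointwise limit of continuous $[0,1]$-valued functions on that space \cite[24.10]{Ke}. By dominated convergence, the functions
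\[x\mapsto\int\partial(gx,F(g))\,d\nu(g)\quad\text{and}\quad F\mapsto\iint\partial(hF(g),F(hg))\,d\nu(g)\,d\nu(h)\]
are pointwise limits of continuous functions. (For the second, note that multiplication sends $\nu\times\nu$ to a measure absolutely continuous with respect to $\nu$.) The first shows that $\pi$ has class one. The zero set of the second is $G_\delta$, and by Fubini's theorem it equals $\pi(X)$. Let $\tau^*$ be pulled back along $\pi$. If $G$ is countable, then $L^0(G,X)=X^G$, so $\tau\subset\tau^*$. $\Box$

4.2. Proposition. Every uncountable Polish group has an action of joint class one on a Polish space $(X,\tau)$, with continuous orbit maps, which is continuous for no Polish $\tau^*$ with $\tau\subset\tau^*\subset\Sg{2}(X,\tau)$.

Proof. Choose $g_m\to1$ and pairwise disjoint open sets $W_m\ni g_m$ not containing $1$. Take continuous $\varphi_m:G\to[0,1]$ vanishing off $W_m$, with $\varphi_m(g_m)=1$. Put $\varphi(g,q_m)=\varphi_m(g)$, and $\varphi(g,z)=0$ for $z\notin Q$. By 1.1, $\varphi$ has class one. Act on $X=G\times2^\omega\times\R$ by
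\[h(g,z,w)=(hg,\ z,\ w+\varphi(hg,z)-\varphi(g,z)).\]
Suppose that $\tau^*$ exists. For each $z$ there are a basic $\tau^*$-neighborhood $N$ of $(1,z,0)$ and a basic neighborhood $V$ of $1$ such that $w<1$ on $VN$. One pair $(N,V)$ serves for nonmeagerly many $z$. Since $N$ is $F_\sigma$, there is $m$ with $(1,q_m,0)\in N$ and $g_m\in V$. But $g_m(1,q_m,0)$ has $w=1$. $\Box$

The last example is a fan, of a kind used for another purpose by Megrelishvili and Scarr \cite{MS}.

4.3. Proposition. Every Polish group that is not locally compact has an action of joint class one on a Polish space $(X,\tau)$ which is continuous for no Polish $\tau^*\subset\Sg{2}(X,\tau)$.

Proof. Let $(V_n)$ be a neighborhood basis at $1$.

Claim 1. For each $n$ there are an increasing open cover $(W_{n,j})_j$ of $G$ and elements $g_{n,m}\in V_n$ such that, for all $k\in G$ and all $j$, both $kg_{n,m}$ and $kg_{n,m}^{-1}$ lie outside $W_{n,j}$ for all large $m$.

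Proof of claim. Take a symmetric open $W\ni1$ with $W^2\subset V_n$. Its closure is not compact, and $G$ is complete in the two-sided uniformity. Being symmetric, $W$ is therefore not left totally bounded. So there are an open $U\ni1$ and an infinite $E\subset W$ meeting each left translate of $U$ at most once.

Let $(k_j)$ be dense in $G$. For each $a\in E$, at most $m+1$ elements $b\in E$ have $a^{-1}b\in\bigcup_{j\leq m}k_jU$. Counting pairs in a large finite subset of $E$, we find $g_{n,m}=a^{-1}b$ such that neither it nor its inverse lies in this union. Choose an open $U'\ni1$ with $U'U'\subset U$, and let $W_{n,j}=\bigcup_{i\leq j}k_iU'$. This works because every left translate of $U'$ lies in some $k_jU$. (Claim $\Box$)

Let $i_n(k)$ be the least $j$ with $k\in W_{n,j}$, and put
\begin{align*}
A_{n,m}&=\{k:i_n(k)\leq i_n(kg_{n,m}^{-1})\},\\
G_{n,j,M}&=\{k:i_n(k)=j,\ \forall m\geq M\ kg_{n,m}^{\pm1}\notin W_{n,j}\}.
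\end{align*}
These sets are $\Dl{2}$. For each $n$ the sets $G_{n,j,M}$ cover $G$, and
\begin{equation}\label{fan}
k\in G_{n,j,M},\ m\geq M\quad\Rightarrow\quad k\in A_{n,m}\ \text{ and }\ kg_{n,m}\notin A_{n,m}.
\end{equation}

Let $X$ be the disjoint union of $G\times(2^\omega\setminus Q)\times2$ and $G\times\omega\times\omega$, with $G$ acting by left translation on the first coordinate. Choose distinct $a_n\in G$ forming a closed discrete set. Define $\lambda:X\to G\times2^\omega\times2\times[0,1]$ by
\[\lambda(k,z,e)=(k,z,e,0),\qquad\lambda(k,n,m)=(k',q_m,e,t).\]
In the second formula, $(k',e)$ is $(k,0)$ if $k\in A_{n,m}$ and $(kg_{n,m}^{-1},1)$ otherwise, while $t$ is $0$ if $k'=a_n$ and $2^{-n}3^{-m}$ otherwise.

The map $\lambda$ is injective. The values of $t$ lie in a countable closed set, and the complement of the range is $F_\sigma$ at each of these levels. So the range is $G_\delta$, and the topology $\tau$ induced by $\lambda$ is Polish.

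Let $P_{n,e}$ be the closed set of points whose image has the form $(a_n,z,e,0)$. By (\ref{fan}), the coordinate $z$ identifies it with a cofinite subset of $2^\omega$. For large $m$, the point $q_m$ stands for $(a_n,n,m)$ in $P_{n,0}$, and for $(a_ng_{n,m},n,m)$ in $P_{n,1}$.

Claim 2. The map $(h,x)\mapsto\lambda(hx)$ has class one.

Proof of claim. We check this on countably many $F_\sigma$ sets that cover $G\times X$. Note that each map $k\mapsto\lambda(k,n,m)$ has class one, being continuous on the pieces of a finite $\Dl{2}$ partition. This settles each level $t>0$, where $x=(k,n,m)$ with $k$ depending continuously on $x$. For $x$ at level $0$ and outside all the $P_{n,e}$, the map is continuous.

There remain the sets $\{h:ha_n\in G_{n,j,M}\}\times P_{n,e}$. There the map equals $(ha_n,z,e,0)$ for $z\notin Q$. By (\ref{fan}), for $z=q_m$ with $m\geq M$, it differs from this only in the last coordinate, and by at most $3^{-m}$. It has class one on each closed slice $z=q_m$. So it is a uniform limit of class one maps. (Claim $\Box$)

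Suppose that $\tau^*$ exists. For each $z\notin Q$ there are basic $\tau^*$-neighborhoods $N_e$ of $(1,z,e)$, $e=0,1$, and an $n$ with $V_nN_0\cap N_1=\emptyset$. One triple $(N_0,N_1,n)$ serves for nonmeagerly many $z$. The sets $a_nN_e$ are $\tau^*$-open, hence $F_\sigma$ for $\tau$. So the two sets $a_nN_e\cap P_{n,e}$, viewed in $2^\omega$, have a nonmeager $F_\sigma$ intersection, which contains $q_m$ for arbitrarily large $m$. For such $m$ we get $(1,n,m)\in N_0$ and $g_{n,m}(1,n,m)\in N_1$. This is impossible, as $g_{n,m}\in V_n$. $\Box$

\end{document}
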